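# Finite completeness for permutation equivalence in higher-order rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz proved that permutation equivalence of higher-order reductions is sound and complete for the class of all cartesian closed 2-categories. We prove that finite categories suffice for local rewrite systems, that is, left-linear, fully extended pattern systems. Function types are interpreted by full functor categories, and neither orthogonality nor termination is assumed. Every finite local system also has a single complete model in **Cat**. None of the three locality conditions can be dropped: one rule violating just one of them can make permutation equivalence undecidable.

## 1. Introduction

### Known results

Hirschowitz [9] associates to a 2-signature $X$ a cartesian closed 2-category $\mathcal H(X)$, whose 2-cells are reductions modulo permutation equivalence. His main theorem says that $\mathcal H(X)$ is free on $X$. Hence two reductions are equivalent exactly when they agree in all models in all cartesian closed 2-categories. The model that witnesses completeness is the syntax itself. Fiore and Saville [7] give a corresponding type theory for cartesian closed bicategories.

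The strongest other characterisations we know are syntactic. Bruggink [3] proves a standardisation theorem for local systems, which gives a decision procedure. Barenbaum and Bonelli [2] prove that permutation and projection equivalence coincide for orthogonal pattern systems, allowing nested composition of reductions.

In dimension one, much stronger completeness theorems hold. Equality modulo $\beta\eta$ is complete for sets and all functions (Friedman [8], Čubrić [4]), and even for finite sets (Statman [16]). We prove the two-dimensional analogues. To our knowledge they are new even for $\beta$-reduction in the untyped $\lambda$-calculus. They do not follow from the Yoneda lemma, because representable 2-functors need not preserve exponentials.

### New results

Call a type *simple* if it is built from sorts using only $\to$. A 2-signature is **local** if its constants have simple types and each rule has the form

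$$F_1,\dots,F_r\ \vdash\ \rho:\ f\,L_1\cdots L_k\to R .$$

Here $f$ is a constant, the $F_j$ have simple types, and the type of both sides is a sort. The $\eta$-long normal form of the left side must satisfy:

* **linearity:** each $F_j$ occurs exactly once;
* **pattern condition:** the arguments of $F_j$ are distinct bound variables, up to $\eta$;
* **full extension:** every bound variable in scope at $F_j$ is among its arguments.

Examples include all left-linear first-order rewrite systems and the $\lambda$-calculus with $\beta$, fixed points, pattern matching and choice. Rules may overlap.

A *model in* **Cat** interprets sorts by categories, function types by the categories of all functors and natural transformations, constants by functors, and rules by natural transformations. It is *finite* if each sort is a category with finitely many morphisms.

**Theorem A (finite completeness).** *Let $X$ be local. Two parallel reductions are permutation equivalent if and only if they agree in every finite model of $X$.*

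*Moreover, there are finite categories $C_1,C_2,\dots$, independent of $X$, with the following property. Any two inequivalent parallel reductions are separated, for all large $n$, by a model interpreting every sort as $C_n$.*

Let $\Lambda$ be the $\lambda$-calculus with choice (cf. [6]). It has one sort $o$, a constant $\mathrm{lam}:(o\to o)\to o$, binary constants $\cdot$ and $\oplus$, and rules

$$\beta:\mathrm{lam}(F)\cdot y\to F\,y,\qquad \pi_0:x\oplus y\to x,\qquad \pi_1:x\oplus y\to y .$$

It is local. A 2-functor is *locally faithful* if it is injective on parallel 2-cells.

**Theorem B (one calculus, one category).** *For every finite local $X$ there are locally faithful cartesian closed 2-functors $\mathcal H(X)\to\mathcal H(\Lambda)$ and $\mathcal H(X)\to\mathbf{Cat}$. The second sends every sort to $\prod_n C_n$.*

**Theorem C (sharpness).**

1. *For each of the three locality conditions there is a finite system that is local except that one rule violates that condition alone, and whose permutation equivalence is $\Sigma^0_1$-complete. Finite completeness fails for these systems. The non-linear one is first-order and has no overlaps.*
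2. *There is a system with two rules in which two inequivalent parallel reductions agree in every model in* **Cat**.

All systems in Theorem C are higher-order rewrite systems in the sense of [9, §4.1]. We do not claim that every non-local system fails to be complete. In particular, we leave open finite completeness for orthogonal systems that are not fully extended.

### Method and credit

Section 3 represents each reduction by a *run*. This is the existence half of standardisation [3]. We prove it for the calculus of [9], in the inductive style of Plotkin [12] and Kashima [10].

Section 4 builds finite models of $\Lambda$. It draws on Scott's tower of function spaces [13], Selinger's finite ordered models of reduction [15], and step-indexing [1]. Section 5 compiles any finite local system into $\Lambda$, so that these models distinguish different runs.

Section 7 uses counter machines. Dawson, Paré and Pronk [5] used them for a different word problem on 2-cells.

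## 2. Conventions

Terms are taken modulo $\beta\eta$, and constants are curried. A *cell* is a reduction modulo permutation equivalence. We write composition diagrammatically, as $\alpha;\alpha'$, and a term also denotes its identity cell. We use two results of [9].

**(H1)** The term formers and substitution act functorially on cells, and the $\beta\eta$ laws hold for cells. In particular, for $\alpha:M\to N$ and $\mu:U\to U'$ we have *naturality*:

$$\alpha[\mu/x]\;=\;\alpha[U/x];N[\mu/x]\;=\;M[\mu/x];\alpha[U'/x].$$

**(H2)** An interpretation of the sorts, constants and rules of $X$ in a cartesian closed 2-category $\mathcal K$ extends uniquely to a strict cartesian closed 2-functor $\mathcal H(X)\to\mathcal K$.

The "only if" part of Theorem A is (H2).

Every type is definably isomorphic to a finite product of simple types, and cartesian closed 2-functors preserve these isomorphisms. It therefore suffices to separate cells whose context and type are simple.

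We identify terms of such types with their $\eta$-long normal forms $\lambda\vec x.\,h\,M_1\cdots M_k$, where the head $h$ is a constant or a variable. These normal forms contain no pairs or projections.

## 3. Runs

Fix a local $X$. A *prefix* is a normal form in which some subterms of sort type have been replaced by a hole $\square$. A term *has prefix* $P$ if it is obtained by filling the holes of $P$, with capture of variables allowed.

We regard the arguments $L_i$ of a rule as prefixes, reading each $F_j\,\vec x$ as a hole. As prefixes they have no free variables. We may assume that $\vec x$ lists the bound variables in binding order.

By locality, terms $N_1,\dots,N_k$ have prefixes $L_1,\dots,L_k$ exactly when $N_i=L_i\theta$ for some substitution $\theta$, which is then unique. Likewise, filling the holes with cells $\sigma_j$ amounts to substituting $\lambda\vec x.\sigma_j$ for $F_j$.

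For $M$ and $P$ of the same type, we define a set $\mathrm{Run}(M,P)$ of finite derivations. Each run $s$ determines a cell $\bar s$ from $M$ to a term with prefix $P$.

* **(hole)** $\mathrm{Run}(M,\square)$ has one element, whose cell is the identity.
* **(abs)** A run $s\in\mathrm{Run}(M,P)$ gives $\lambda x.s\in\mathrm{Run}(\lambda x.M,\lambda x.P)$, with cell $\lambda x.\bar s$.
* **(head)** Runs $s_i\in\mathrm{Run}(M_i,P_i)$ give $h\,\vec s\in\mathrm{Run}(h\vec M,h\vec P)$, with cell $h\,\bar s_1\cdots\bar s_k$.
* **(rule)** Let $P\ne\square$ and $\rho:f\vec L\to R$. Suppose that $m_i\in\mathrm{Run}(M_i,L_i)$ have targets $L_i\theta$, and that $t\in\mathrm{Run}(R\theta,P)$. Then $(\rho,\vec m,t)\in\mathrm{Run}(f\vec M,P)$, with cell
$$f\,\bar m_1\cdots\bar m_k\;;\;\rho\theta\;;\;\bar t .$$

A run is *full* if its prefix has no holes. A cell is *standard* if it is the cell of a full run.

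Identities are standard, and weakening preserves standardness. By using identity runs at the holes of its prefix, any run can be completed to a full run with the same cell and the same number of (rule) nodes.

**Lemma 1.** *If $s\in\mathrm{Run}(M,N)$ is full and $N$ has prefix $P$, then $\bar s=\bar m;P[\vec\sigma]$ for some $m\in\mathrm{Run}(M,P)$ and standard cells $\sigma_j$ filling the holes.*

*Proof.* Use induction on $s$. If $P=\square$, take the hole run and $\sigma=\bar s$. Otherwise, in cases (abs) and (head), apply the hypothesis to the components. If $s=(\rho,\vec m,t)$, apply it to $t$ and keep $\rho,\vec m$. ∎

**Lemma 2.** *If $\alpha$ and $\mu:U\to U'$ are standard, so is $\alpha[\mu/x]$.*

*Proof.* First let $m\in\mathrm{Run}(M,P)$ with $x$ not free in $P$. Then $\bar m[U/x]$ is the cell of a run in $\mathrm{Run}(M[U/x],P)$. This follows by induction on $m$: in (head) the head is not $x$, and in (rule) the prefixes $L_i$ have no free variables.

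Now use induction on the type of $x$, and within that on a full run for $\alpha$. Case (abs), and case (head) with $h\ne x$, follow directly from the inner hypothesis.

Suppose $\alpha=x\,\alpha_1\cdots\alpha_k$. Then $\alpha[\mu/x]=\mu\,\gamma_1\cdots\gamma_k$, where each $\gamma_i=\alpha_i[\mu/x]$ is standard by the inner hypothesis. If $k>0$, then $\mu=\lambda y.\mu_1$ with $\mu_1$ standard. The type of $y$ is smaller than that of $x$, so $\mu\gamma_1=\mu_1[\gamma_1/y]$ is standard. Repeat for the remaining arguments.

In case (rule), write $\alpha=\kappa;\bar t$ with $\kappa=f\bar m_1\cdots\bar m_k;\rho\theta$. By (H1),

$$\alpha[\mu/x]=\kappa[U/x];\bar t[\mu/x].$$

By the first paragraph, $\kappa[U/x]$ has the same form as $\kappa$. The second factor is standard by the inner hypothesis. So (rule) applies. ∎

**Lemma 3.** *Standard cells are closed under composition.*

*Proof.* Let $s,t$ be composable full runs. Use induction on the number of (rule) nodes of $t$, and within that on the total size of $s$ and $t$.

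If both runs end in (abs), or both in (head), compose componentwise. If $s=(\rho,\vec m,s')$, apply the hypothesis to $s'$ and $t$.

There remains the case $s=f\vec s$ and $t=(\rho,\vec m,t')$, where $m_i$ has target $L_i\theta$. The completion of $m_i$ has fewer (rule) nodes than $t$, so $\bar s_i;\bar m_i$ is standard. Lemma 1 gives

$$\bar s_i;\bar m_i=\bar m'_i;L_i[\sigma],$$

where $m'_i\in\mathrm{Run}(M_i,L_i)$ and $\sigma:\theta'\to\theta$ is a tuple of standard cells. By naturality of $\rho$,

$$\bar s;\bar t=f\,\bar m'_1\cdots\bar m'_k\;;\;\rho\theta'\;;\;R[\sigma]\;;\;\bar t' .$$

The cell $R[\sigma]$ is standard by Lemma 2. Since $t'$ has fewer (rule) nodes than $t$, the cell $R[\sigma];\bar t'$ is standard. Now apply (rule). ∎

**Proposition 4.** *Every cell with simple context and type is standard.*

*Proof.* Every cell is a finite composite of cells $K[\lambda\vec F.\rho/z]$, with $K$ a term and $\rho$ a rule. Indeed, such composites include the identities and the rules, and they are closed under composition. They are closed under the term formers by functoriality, treating one argument at a time.

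If the given cell has simple context and type, so does each $K$. The cells $K$ and $\lambda\vec F.\rho$ are standard, so Lemmas 2 and 3 apply. ∎

## 4. Finite models of $\Lambda$

It is convenient to build *reverse models*, in which a cell $M\to N$ is interpreted by a natural transformation $⟦N⟧\Rightarrow⟦M⟧$. These are models in $\mathbf{Cat}^{\mathrm{co}}$. Since $[A,B]^{\mathrm{op}}\cong[A^{\mathrm{op}},B^{\mathrm{op}}]$, taking opposite categories turns a reverse model into a model that separates the same cells.

### 4.1 The categories

*Names* and their sizes are given by

$$a::=*\mid 0a\mid 1a\mid\langle a,b\rangle,\qquad |*|=1,\quad |0a|=|1a|=|a|+1,\quad |\langle a,b\rangle|=|a|+|b| .$$

There are finitely many names of each size.

For a category $V$, define a category $\mathrm{Fam}(V)$ as follows.

* An object $x$ is a finite set $Ex$ of names, with an object $x_a$ of $V$ for each $a\in Ex$. We call $x_a$ the *content* at $a$.
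* A morphism $\varphi:x\to y$ is a **partial injection** $E\varphi:Ex\rightharpoonup Ey$ with $|E\varphi(a)|\ge|a|$, together with a morphism $\varphi_a:x_a\to y_{E\varphi(a)}$ for each $a$ in its domain.

Composition is componentwise. The empty family is a zero object.

We construct finite categories $D_0\subset D_1\subset\cdots$, each full and reflective in the next. Reflection arrows will be identities on the subcategory. Put $V_n=[D_n,D_n]$.

Suppose $D_n\subset D_{n+1}$ has reflector $p$ and unit $\eta$. Then $F\mapsto Fp$ identifies $V_n$ with a full reflective subcategory of $V_{n+1}$, the reflection of $H$ being $\eta H\eta:H\to pHp$. Indeed, by naturality at $\eta$, transformations $H\to Fp$ correspond bijectively to their restrictions to $D_n$. These restrictions factor uniquely through $pH$.

Let $D_0$ contain only the empty family. Given $D_0\subset\dots\subset D_n$, and hence $V_0\subset\dots\subset V_n$, let $D_{n+1}$ be the full subcategory of $\mathrm{Fam}(V_n)$ on those $x$ with

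$$|a|\le n+1\quad\text{and}\quad x_a\in V_{n+1-|a|}\qquad\text{for all }a\in Ex .$$

It is finite and contains $D_n$ as a full subcategory.

To reflect $x$ into $D_n$, delete the names of size $n+1$ and reflect each remaining $x_a$ into $V_{n-|a|}$. For the universal property, let $\varphi:x\to y$ with $y\in D_n$, and let $b=E\varphi(a)$. Then $|a|\le|b|\le n$ and $y_b\in V_{n-|b|}\subset V_{n-|a|}$. So $\varphi$ factors uniquely through the reflection. This completes the construction.

Let $D=\bigcup_nD_n=\mathrm{Fam}(\bigcup_nV_n)$. Let $p_n:D\to D_n\subset D$ be the composite reflector, with unit $\eta_n$. We identify $F\in V_n$ with the endofunctor $Fp_n$ of $D$. Explicitly:

* $p_nx$ keeps the names with $|a|\le n$, with contents $p_{n-|a|}\,x_a\,p_{n-|a|}$;
* $\eta_n$ fixes these names, with components $\eta_{n-|a|}\,x_a\,\eta_{n-|a|}$;
* $E(p_n\varphi)$ is the restriction of $E\varphi$ to names whose image has size at most $n$;
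* if $E\varphi(a)=a$ and $|a|\le n$, then $(p_n\varphi)_a=p_{n-|a|}\,\varphi_a\,p_{n-|a|}$.

We put $C_n=D_n^{\mathrm{op}}$.

### 4.2 The models

Define two functors $D\times D\to D$.

The family $x+y$ has names $0a$ with content $x_a$, and names $1b$ with content $y_b$. It has natural injections $\iota_0,\iota_1$.

The family $x\bullet y$ has names $\langle a,b\rangle$, for $a\in Ex$ and $b\in E(x_a(y))$, with content $(x_a(y))_b$. Let $\iota_a:x_a(y)\to x\bullet y$ send $b$ to $\langle a,b\rangle$, with identity components.

For $\varphi:x\to x'$ and $\psi:y\to y'$, the morphism $\varphi\bullet\psi$ is undefined on $\langle a,b\rangle$ when $E\varphi(a)$ is undefined. Otherwise it is determined by

$$(\varphi\bullet\psi)\circ\iota_a=\iota_{E\varphi(a)}\circ(\varphi_a)_{y'}\circ x_a(\psi). \tag{1}$$

Its map on names is injective and does not decrease size. Functoriality follows from naturality of the $\varphi_a$.

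For $n\ge1$, define a reverse model $⟦-⟧_n$ of $\Lambda$ as follows.

* The sort $o$ is $D_n$.
* The constants $\oplus$ and $\cdot$ are $p_n(x+y)$ and $p_n(x\bullet y)$.
* For $F\in V_n$, the family $\mathrm{lam}(F)$ has the single name $*$, with content $F^\flat=p_{n-1}Fp_{n-1}$. For a transformation $\nu$, the morphism $\mathrm{lam}(\nu)$ fixes $*$ and has component $p_{n-1}\nu p_{n-1}$.
* The rule $\pi_i$ is $\eta_n\circ\iota_i$.
* Writing $u=\eta_{n-1}F\eta_{n-1}:F\to F^\flat$, the rule $\beta$ is
$$F(y)\xrightarrow{u_y}F^\flat(y)\xrightarrow{\iota_*}\mathrm{lam}(F)\bullet y\xrightarrow{\eta_n}p_n(\mathrm{lam}(F)\bullet y).$$
Each arrow is natural in $F$ and $y$.

A closed cell $\alpha:M\to N$ of type $o$ thus gives a partial injection $E⟦\alpha⟧_n:E⟦N⟧_n\rightharpoonup E⟦M⟧_n$. For two such cells with the same source, write $\alpha\perp\alpha'$, and call them *disjoint*, if these injections have disjoint images for every $n$.

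**Lemma 5.** *For closed terms and cells:*

1. *The two choice cells out of $M\oplus N$ are disjoint.*
2. *If $\alpha\perp\alpha'$, then $(\gamma;\alpha;\delta)\perp(\gamma;\alpha';\delta')$.*
3. *If $\alpha\perp\alpha'$, then $(\alpha\cdot K)\perp(\alpha'\cdot K)$.*

*Proof.* In (1), the images consist of names $0a$ and $1a$ respectively. Part (2) holds because $E⟦\gamma⟧_n$ is injective. For (3), equation (1) shows that every name in the image of $E⟦\alpha\cdot K⟧_n$ has its first component in the image of $E⟦\alpha⟧_n$. ∎

### 4.3 Non-vanishing

Disjointness separates cells only if the images are not both empty. We must therefore show that truncation does not destroy a fixed reduction when $n$ is large.

Define *$k$-good* by induction on $k\ge0$.

* An object $x\in D$ is $k$-good if $x_a$ is $(k-|a|)$-good for all $a\in Ex$ with $|a|\le k$.
* A morphism $\varphi:x\to y$ between $k$-good objects is $k$-good if, for all such $a$, we have $E\varphi(a)=a$ and $\varphi_a$ is $(k-|a|)$-good.
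* An endofunctor of $D$ is $k$-good if it preserves $j$-good objects and morphisms for all $j\le k$.
* A transformation between $k$-good endofunctors is $k$-good if, for all $j\le k$, its components at $j$-good objects are $j$-good.

This is well founded because $|a|\ge1$. Everything is $0$-good, and $k$-good implies $j$-good for $j\le k$.

By induction on $k$, identities on $k$-good objects and functors are $k$-good, and $k$-goodness is preserved by composition, including horizontal composition.

**Lemma 6.** *Let $k\le n$.*

1. *The functor $p_n$ and the transformation $\eta_n$ are $k$-good.*
2. *The functors $+$ and $\bullet$ preserve $k$-good objects and morphisms.*
3. *So does $⟦M⟧_n:D_n^r\to D_n$, for every term $x_1:o,\dots,x_r:o\vdash M:o$ of $\Lambda$.*

*Proof.* (1) Use induction on $k$, for all $n\ge k$. If $|a|\le j\le k$, then $p_{n-|a|}$ and $\eta_{n-|a|}$ are $(j-|a|)$-good by the hypothesis. The explicit formulas in §4.1 give the claim.

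(2) The case of $+$ is immediate. For $\bullet$, let $x,y$ be $k$-good and $|a|+|b|\le k$. Then $x_a(y)$ is $(k-|a|)$-good, so its content at $b$ is $(k-|a|-|b|)$-good.

Similarly, for $k$-good $\varphi,\psi$, the morphism $(\varphi_a)_{y'}\circ x_a(\psi)$ is $(k-|a|)$-good. It therefore fixes $b$, with a $(k-|a|-|b|)$-good component. Apply equation (1).

(3) Use induction on the normal form $M$, for all $k\le n$. Variables are trivial, and $\cdot$ and $\oplus$ follow from parts (1) and (2).

Let $M=\mathrm{lam}(\lambda x.M')$ and $k\ge1$. At $k$-good arguments $\vec d$, the only content is the functor

$$y\mapsto p_{n-1}⟦M'⟧_n(\vec d,\,p_{n-1}y).$$

It is $(k-1)$-good by part (1) and the hypothesis. At $k$-good morphisms, the same formula gives a $(k-1)$-good transformation. ∎

Put $I=\mathrm{lam}(\lambda x.x)$, so that $E⟦I⟧_n=\{*\}$.

**Proposition 7.** *For every closed cell $\alpha:M\to I$ of $\Lambda$, the value $E⟦\alpha⟧_n(*)$ is defined for all large $n$.*

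*Proof.* Let $P=\mathrm{lam}(\lambda x.\square)$. By Proposition 4 and Lemma 1, $\alpha=\bar m;\mathrm{lam}(\lambda x.\sigma)$ with $m\in\mathrm{Run}(M,P)$. The interpretation of the second factor fixes $*$. So it suffices to prove the following by induction on $m$.

> For closed $M$ and $m\in\mathrm{Run}(M,P)$, there is a name $c$ such that, for all $n\ge|c|$, the morphism $⟦\bar m⟧_n$ sends $*$ to $c$ with an $(n-|c|)$-good component.

In case (head), $\bar m$ is an identity. Take $c=*$ and use Lemma 6(3).

Suppose $m=(\pi_i,\vec m,t)$, and let $b$ be the name for $t$. Then $⟦\bar m⟧_n=\eta_n\circ\iota_i\circ⟦\bar t⟧_n$. The component of $\eta_n$ here is $n$-good by Lemma 6, so $c=ib$ works.

Finally, suppose $M=M_1\cdot M_2$ and $\bar m=(\bar m_1\cdot M_2);\beta;\bar t$. Here $m_1\in\mathrm{Run}(M_1,P)$ has a target $\mathrm{lam}(\lambda x.N)$, and $t\in\mathrm{Run}(N[M_2/x],P)$. Let $a,b$ be the names for $m_1,t$, and let $n\ge|a|+|b|$.

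Put $\varphi=⟦\bar m_1⟧_n$, $F=⟦\lambda x.N⟧_n$ and $y=⟦M_2⟧_n$. Naturality of $\eta_n$ and equation (1) give

$$⟦\bar m⟧_n=\eta_n\circ\iota_a\circ(\varphi_*)_y\circ u_y\circ⟦\bar t⟧_n .$$

By Lemma 6, $F$ and $y$ are $n$-good, so $u_y$ is $(n-1)$-good. By the induction hypothesis, $(\varphi_*)_y$ is $(n-|a|)$-good. Both therefore fix $b$.

Next, $\iota_a$ sends $b$ to $\langle a,b\rangle$ with an identity component. The final $\eta_n$ is $n$-good, since $⟦M_1⟧_n\bullet y$ is $n$-good.

Thus $*$ is sent to $c=\langle a,b\rangle$, and every component along the way is $(n-|a|-|b|)$-good. ∎

## 5. Compiling a local system into $\Lambda$

Let $X$ be finite and local. We construct $T:\mathcal H(X)\to\mathcal H(\Lambda)$, sending every sort to $o$.

A translated constant chooses between exposing its arguments and firing one of its rules. Before a rule fires, its arguments are evaluated along the pattern. That evaluation records how the redex was created.

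### 5.1 Auxiliary terms

**Coding.** For each simple type $A$ over $o$, define closed terms $\mathrm{in}_A:A\to o$ and $\mathrm{out}_A:o\to A$. At $o$ they are identities, and

$$\mathrm{in}_{A\to B}\,F=\mathrm{lam}(\lambda x.\,\mathrm{in}_B(F(\mathrm{out}_A\,x))),\qquad \mathrm{out}_{A\to B}\,x\,y=\mathrm{out}_B(x\cdot\mathrm{in}_A\,y).$$

By induction on $A$, the rule $\beta$ gives a cell $\mathrm{out}(\mathrm{in}\,y)\to y$. We omit type subscripts from now on.

At each simple type, put

$$g=\lambda y_1\dots y_k.\ I\oplus\mathrm{in}\,y_1\oplus\dots\oplus\mathrm{in}\,y_k .$$

Choosing summands gives cells

$$g\,\vec y\to I,\qquad \mathrm{out}(g\,\vec y)\to y_i . \tag{2}$$

**Sequencing.** Write $\langle M_1,\dots,M_k\mid N\rangle=M_1\cdot(M_2\cdot(\cdots(M_k\cdot N)))$. Given cells $\alpha_i:M_i\to I$ and $\gamma:N\to N'$, define $\mathrm{seq}(\vec\alpha\mid\gamma):\langle\vec M\mid N\rangle\to N'$ by

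$$\mathrm{seq}(\ \mid\gamma)=\gamma,\qquad \mathrm{seq}(\alpha_1,\alpha_2,\ldots\mid\gamma)=(\alpha_1\cdot K);\beta;\mathrm{seq}(\alpha_2,\ldots\mid\gamma).$$

Here $K=\langle M_2,\dots,M_k\mid N\rangle$, and $\beta$ is the instance $I\cdot K\to K$. Sequencing has two properties.

* **(S1)** $\langle\delta_1,\dots,\delta_k\mid\delta\rangle;\mathrm{seq}(\vec\alpha\mid\gamma)=\mathrm{seq}((\delta_1;\alpha_1),\dots,(\delta_k;\alpha_k)\mid\delta;\gamma)$.
* **(S2)** Consider two closed sequences with the same $\vec M,N$. If $\alpha_i=\alpha'_i$ for $i<j$ and $\alpha_j\perp\alpha'_j$, then $\mathrm{seq}(\vec\alpha\mid\gamma)\perp\mathrm{seq}(\vec\alpha'\mid\gamma')$.

Property (S1) follows from functoriality of $\cdot$ and naturality of $\beta$. Property (S2) follows from Lemma 5(2) and 5(3).

**Probes.** For each prefix $P$ of $X$, define a closed term $W_P$ of $\Lambda$ by

$$W_\square\,z=I,\qquad W_{\lambda x.P}\,y=W_P(y\,g),$$

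$$W_{hP_1\cdots P_k}\,z=\langle z,\ W_{P_1}(\mathrm{out}\,z),\dots,W_{P_k}(\mathrm{out}\,z)\mid I\rangle .$$

**Lemma 8 (extraction).** *Let the rule variable $F$ occur in the argument $L$ of a left side. There is a closed term $U_F$, depending only on $L$ and $F$, with the following property. For any translation $T$ of constants by closed terms that admit cells $Tf\to g$, there is a cell $\xi_F:U_F(TL)\to F$.*

*Proof.* Follow the path from the root of $L=L^0$ to $F$:

$$L^e=\lambda\vec x_e.\,h_e\cdots L^{e+1}\cdots\quad(e<d),\qquad L^d=\lambda\vec x_d.\,F\,\vec x_0\cdots\vec x_d .$$

Each $h_e$ is a constant or a bound variable. For a variable $x$, put $x^+=\lambda\vec y.\ g\,\vec y\oplus x\,\vec y$. It has cells to both $g$ and $x$. Define

$$Z_0=y\,\vec x_0^{\,+},\qquad Z_{e+1}=(\mathrm{out}\,Z_e)\,\vec x_{e+1}^{\,+},\qquad U_F=\lambda y\,\vec x_0\cdots\vec x_d.\,Z_d .$$

Take $y=TL$. By induction on $e$, there is a cell from $Z_e$ to the body of $TL^e$ with each of the variables $x$ replaced by $x^+$. For the induction step, the head of this body is some $Tf$ or $x^+$, so it has a cell to $g$. Then (2) selects the required argument.

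For $e=d$ we reach $F\,\vec x_0^{\,+}\cdots\vec x_d^{\,+}$. Apply the cells $x^+\to x$ and abstract. ∎

### 5.2 Translation of constants

For a rule $\rho:f\vec L\to R$, let $F_j$ occur in $L_{i(j)}$. Put

$$B_\rho\,\vec y=\big\langle W_{L_1}y_1,\dots,W_{L_k}y_k\ \big|\ R[U_{F_j}\,y_{i(j)}/F_j]_j\big\rangle .$$

If $\rho_1,\dots,\rho_l$ are the rules with head $f$, put

$$G_f=\lambda\vec y.\ g\,\vec y\oplus B_{\rho_1}\vec y\oplus\dots\oplus B_{\rho_l}\vec y .$$

We view these as terms of $\Lambda$ in which the constants $f_1,\dots,f_q$ of $X$ are free variables. We solve the recursion by self-application. With $\cdot$ associating to the left, let

$$e_i=\mathrm{lam}\Big(\lambda z_1.\cdots\mathrm{lam}\big(\lambda z_q.\ \mathrm{in}\,(G_{f_i}[\mathrm{out}(z_j\cdot z_1\cdots z_q)/f_j]_j)\big)\Big),$$

$$Tf_i=\mathrm{out}(e_i\cdot e_1\cdots e_q).$$

Applying $\beta$ $q$ times, and then $\mathrm{out}(\mathrm{in}\,y)\to y$, gives a cell $Tf\to TG_f$. Following it by the choice of a summand gives cells

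$$\mathrm{stop}_f:Tf\,\vec y\to g\,\vec y,\qquad \mathrm{go}_\rho:Tf\,\vec y\to TB_\rho\,\vec y .$$

Lemma 5(1) and 5(2) give:

* **(S3)** At any fixed closed arguments, the cells $\mathrm{stop}_f,\mathrm{go}_{\rho_1},\dots,\mathrm{go}_{\rho_l}$ are pairwise disjoint.

The cells $\mathrm{stop}_f$ also show that Lemma 8 applies to $T$.

### 5.3 Translation of rules

Reserve the rule variables $F_j$ as *parameters*. They do not occur in prefixes or in the terms whose runs we compare.

For a term $N$ of $X$, let $N^\circ$ be $TN$ with every free variable other than a parameter replaced by $g$.

If the head $h$ is not a parameter, then $h^\circ$ is $Tf$ or $g$. The cells (2), preceded by $\mathrm{stop}_f$ in the first case, give

$$\mathrm{sel}_0:h^\circ\vec y\to I,\qquad \mathrm{sel}_i:\mathrm{out}(h^\circ\vec y)\to y_i .$$

For $N$ with prefix $P$, define $\omega_P(N):W_PN^\circ\to I$ by

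$$\omega_\square(N)=I,\qquad \omega_{\lambda x.P}(\lambda x.N)=\omega_P(N),$$

$$\omega_{h\vec P}(h\vec N)=\mathrm{seq}\Big(\mathrm{sel}_0,\ \big(W_{P_i}\mathrm{sel}_i\,;\,\omega_{P_i}(N_i)\big)_{i}\ \Big|\ I\Big).$$

In the last clause the selectors are instantiated at $\vec N^\circ$. If $\theta$ substitutes terms for parameters, induction on $P$ gives

$$\omega_P(N\theta)=\omega_P(N)[\theta^\circ]. \tag{3}$$

Since $L_i^\circ=TL_i$, we may define

$$T\rho=\mathrm{go}_\rho[T\vec L/\vec y]\ ;\ \mathrm{seq}\big(\omega_{L_1}(L_1),\dots,\omega_{L_k}(L_k)\ \big|\ (TR)[\xi_{F_j}/F_j]_j\big).$$

This is a cell $T(f\vec L)\to TR$. By (H2), $T$ extends to a cartesian closed 2-functor. For a cell $\alpha$, define $\alpha^\circ$ from $T\alpha$ in the same way as for terms.

### 5.4 Different runs have disjoint observations

For $s\in\mathrm{Run}(M,P)$ with target $N$, define the closed cell

$$\mathrm{obs}(s)=W_P\,\bar s^{\,\circ}\ ;\ \omega_P(N)\ :\ W_PM^\circ\to I .$$

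**Proposition 9.** *If $s\ne s'$ in $\mathrm{Run}(M,P)$, then $\mathrm{obs}(s)\perp\mathrm{obs}(s')$.*

*Proof.* Use induction on $s$. There is only one run to $\square$. Also $\mathrm{obs}(\lambda x.s)=\mathrm{obs}(s)$, which settles case (abs).

So let $P=h\vec P$, and let $s$ have target $h\vec N$. By (S1),

$$\mathrm{obs}(s)=\mathrm{seq}\Big((\bar s^{\,\circ};\mathrm{sel}_0),\ \big(W_{P_i}(\mathrm{out}\,\bar s^{\,\circ};\mathrm{sel}_i);\omega_{P_i}(N_i)\big)_i\ \Big|\ I\Big). \tag{4}$$

If $s=h\vec s$, with source $h\vec M$, naturality of the selectors turns this into

$$\mathrm{obs}(s)=\mathrm{seq}\Big(\mathrm{sel}_0,\ \big(W_{P_i}\mathrm{sel}_i\,;\,\mathrm{obs}(s_i)\big)_i\ \Big|\ I\Big). \tag{5}$$

The selectors are now instantiated at $\vec M^\circ$, so they do not depend on $s$.

If $s=(\rho,\vec m,t)$, with source $f\vec M$, then naturality of $\mathrm{go}_\rho$, equation (3) and (S1) give

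$$\bar s^{\,\circ}=\mathrm{go}_\rho[\vec M^\circ/\vec y]\ ;\ \mathrm{seq}\big(\mathrm{obs}(m_1),\dots,\mathrm{obs}(m_k)\mid\gamma\big)\ ;\ \bar t^{\,\circ} \tag{6}$$

for some cell $\gamma$. There are four cases.

*Both runs end in (head).* Let $i$ be least with $s_i\ne s'_i$. By induction, $\mathrm{obs}(s_i)\perp\mathrm{obs}(s'_i)$. Apply Lemma 5(2) and (S2) to equation (5).

*One run ends in (head) and the other in (rule), or they use different rules.* For a (head) run, $\bar s^{\,\circ};\mathrm{sel}_0$ equals $\mathrm{sel}_0$ at $\vec M^\circ$, which begins with $\mathrm{stop}_f$. For a run using $\rho$, it begins with $\mathrm{go}_\rho$, by (6). By (S3), the first entries in (4) are disjoint. Apply (S2).

*The rule is the same, but $\vec m\ne\vec m'$.* Let $i$ be least with $m_i\ne m'_i$. By induction, $\mathrm{obs}(m_i)\perp\mathrm{obs}(m'_i)$. Then (6), (S2) and Lemma 5(2) give $\bar s^{\,\circ}\perp\bar s'^{\,\circ}$. Again the first entries in (4) are disjoint, and (S2) applies.

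*The rule and $\vec m$ are the same, but $t\ne t'$.* Put $\kappa=f\bar m_1\cdots\bar m_k;\rho\theta$. The two observations are $W_P\kappa^\circ;\mathrm{obs}(t)$ and $W_P\kappa^\circ;\mathrm{obs}(t')$. Apply the induction hypothesis and Lemma 5(2). ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Let $\alpha\ne\alpha':M\to N$ be cells with simple context and type. By Proposition 4, they are the cells of full runs $s\ne s'$.

First suppose $X$ is finite. The cells

$$\mathrm{obs}(s)=W_N\alpha^\circ;\omega_N(N),\qquad \mathrm{obs}(s')=W_N\alpha'^\circ;\omega_N(N)$$

are disjoint by Proposition 9. By Proposition 7, for all large $n$ both interpretations are defined at $*$. They therefore take different values there.

The two observations are obtained from $T\alpha$ and $T\alpha'$ by the same operations. Hence

$$⟦T\alpha⟧_n\ne⟦T\alpha'⟧_n\qquad\text{for all large }n. \tag{7}$$

Taking opposite categories in the reverse model $⟦T-⟧_n$ gives the required model on $C_n$.

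If $X$ is infinite, apply this argument to a finite subsignature containing everything used by $s$ and $s'$. Then extend the model to $X$. Interpret the remaining sorts by $C_n$, the remaining constants by functors constant at the zero object, and the remaining rules by zero transformations. ∎

**Proof of Theorem B.** By (7), $T$ is locally faithful.

For the second functor, we combine the reverse models of $\Lambda$ on $D_\omega=\prod_{n\ge1}D_n$. Let $\mathrm{pr}_n$ be the projections, and let $j_n:D_n\to D_\omega$ put the zero object in all other coordinates. There is a natural map $\zeta_y:y\to j_n\mathrm{pr}_ny$ whose $n$th coordinate is the identity.

Interpret $\cdot$, $\oplus$, $\pi_0$ and $\pi_1$ coordinatewise. For any functor $F:D_\omega\to D_\omega$, put $F_n=\mathrm{pr}_nFj_n$ and $\mathrm{lam}(F)=(\mathrm{lam}(F_n))_n$. Define the $n$th coordinate of $\beta$ as

$$\mathrm{pr}_nF(y)\xrightarrow{\ \mathrm{pr}_nF(\zeta_y)\ }F_n(\mathrm{pr}_ny)\xrightarrow{\ ⟦\beta⟧_n\ }p_n(\mathrm{lam}(F_n)\bullet\mathrm{pr}_ny).$$

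This is natural in $F$ and $y$, so we have a reverse model $⟦-⟧_\omega$.

For terms $x_1:o,\dots,x_r:o\vdash M:o$, induction on normal forms gives

$$\mathrm{pr}_n⟦M⟧_\omega=⟦M⟧_n\,\mathrm{pr}_n^{\,r}.$$

Thus a functor $F=⟦M⟧_\omega(\vec d,-)$ satisfies $\mathrm{pr}_nF=F_n\mathrm{pr}_n$, and $\mathrm{pr}_nF(\zeta_y)$ is an identity. The displayed equation therefore also holds for instances of the three rules. By Proposition 4 and induction on runs, it holds for all cells of type $o$ in such contexts.

In particular, $⟦-⟧_\omega$ separates the cells $\mathrm{obs}(s)$ and $\mathrm{obs}(s')$ from the previous proof. So $⟦T-⟧_\omega$ is locally faithful. Take opposite categories. ∎

## 7. Proof of Theorem C

### 7.1 Undecidability

Fix a deterministic two-counter machine, with initial state $q_0$ and halting state $q_h$, for which halting from $(q_0,n,0)$ is $\Sigma^0_1$-complete [11].

The system $X_0$ has sorts $\mathsf{nat},\mathsf v,\mathsf p,\mathsf{conf},\mathsf{res}$. Its constants are zero and successor $S$ on $\mathsf{nat}$, together with

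$$\mathsf c:\mathsf v\to\mathsf p,\qquad \mathsf a:\mathsf p,\qquad \mathsf{end}:\mathsf{conf},\qquad \mathsf{ok}:\mathsf{res},$$

and $q:\mathsf{nat}\to\mathsf{nat}\to\mathsf p\to\mathsf{conf}$ for each state $q$.

An increment of the first counter gives a rule $q\,x\,y\,z\to q'(Sx)\,y\,z$. A test-and-decrement gives rules $q(Sx)\,y\,z\to q'x\,y\,z$ and $q\,0\,y\,z\to q''\,0\,y\,z$. The second counter is treated likewise. Finally, add

$$q_h\,x\,y\,z\to\mathsf{end},\qquad \tau:\mathsf c\,x\to\mathsf c\,x .$$

This system is local, first-order and without overlaps.

Put $Q_n\,z=q_0(S^n0)\,0\,z$. If the machine halts on $n$, there is a cell $r(z):Q_nz\to\mathsf{end}$. Naturality then gives

$$Q_n\sigma\,;\,r(N)=r(M)\qquad\text{for every cell }\sigma:M\to N\text{ of sort }\mathsf p. \tag{8}$$

We define three extensions of $X_0$. Each has parallel cells $\alpha_n,\alpha'_n$ that are equal if the machine halts on $n$.

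**$X_1$: linearity fails.** Add $\mathsf{eq}:\mathsf{conf}\to\mathsf{conf}\to\mathsf{res}$ and the rule $\delta(u):\mathsf{eq}\,u\,u\to\mathsf{ok}$. With $M=Q_n(\mathsf c\,x)$, put

$$\alpha_n=\delta(M),\qquad \alpha'_n=\mathsf{eq}\,(Q_n\tau)\,M\ ;\ \delta(M).$$

If the machine halts, naturality gives $\delta(M)=\mathsf{eq}\ r(\mathsf c\,x)\ r(\mathsf c\,x);\delta(\mathsf{end})$. Then (8) gives $\alpha_n=\alpha'_n$.

**$X_2$: full extension fails.** Add the local rule $\varepsilon:\mathsf c\,x\to\mathsf a$, a constant $\mathsf{bind}:(\mathsf v\to\mathsf{conf})\to\mathsf{res}$, and the rule $\delta(u):\mathsf{bind}(\lambda x.u)\to\mathsf{ok}$. Put

$$\alpha_n=\mathsf{bind}(\lambda x.Q_n\varepsilon);\delta(Q_n\mathsf a),\qquad \alpha'_n=\mathsf{bind}(\lambda x.Q_n(\tau;\varepsilon));\delta(Q_n\mathsf a).$$

If the machine halts, naturality of $\delta$ and (8) show that both equal $\mathsf{bind}(\lambda x.\,r(\mathsf c\,x));\delta(\mathsf{end})$.

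**$X_3$: the pattern condition fails.** Add $\mathsf{box}:\mathsf{res}\to\mathsf{res}$ and the rule $\delta(F,u):\mathsf{box}(F\,u)\to\mathsf{ok}$, where $u:\mathsf{conf}$. Put

$$\alpha_n=\delta(\lambda w.\mathsf{ok},\,Q_n\mathsf a),\qquad \alpha'_n=\delta(\lambda w.\mathsf{ok},\,\mathsf{end}).$$

Both are cells $\mathsf{box}\ \mathsf{ok}\to\mathsf{ok}$. If the machine halts, they are equal by naturality in $u$.

**The converse.** We give models in **Cat** that separate the cells when the machine diverges. Regard the group $\mathbb Z$ as a one-object category, and let $\mathbf 1$ be the terminal category.

* Interpret $\mathsf{nat}$ by the discrete category $\mathbb N$, with its zero and successor, and $\mathsf v$ by the discrete category $\{0,1\}$.
* Interpret $\mathsf p$ and $\mathsf{res}$ by $\mathbb Z$. This determines $\mathsf c$, $\mathsf a$ and $\mathsf{ok}$.
* Interpret $\mathsf{conf}$ by $\mathbb Z\sqcup\mathbf 1$, with $\mathsf{end}$ in $\mathbf 1$.
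* Let $q(i,j,-)$ be the inclusion of $\mathbb Z$ if the machine diverges from $(q,i,j)$, and the functor into $\mathbf 1$ otherwise.

The two sides of each machine rule are then the same functor, and we interpret these rules by identities. Let $\tau$ have component $x\in\mathbb Z$ at $x\in\{0,1\}$, and let $\varepsilon$ be $0$.

Let $\Delta:(\mathbb Z\sqcup\mathbf 1)^2\to\mathbb Z$ be subtraction on $\mathbb Z\times\mathbb Z$ and zero on the other components. Interpret $\mathsf{eq}$ by $\Delta$, and $\mathsf{bind}$ by $G\mapsto\Delta(G1,G0)$.

Since $\Delta$ vanishes on the diagonal, $\delta$ can be the identity in $X_1$ and $X_2$. If the machine diverges on $n$, then $\alpha_n$ has value $0$ and $\alpha'_n$ has value $1$, evaluating at $x=1$ in the case of $X_1$.

In $X_3$, let $\mathsf{box}$ send every morphism to $0$. Let $\delta(F,u)$ be $1$ if $u$ lies in the component $\mathbb Z$, and $0$ otherwise. This is natural because it is constant on connected components. It separates $\alpha_n$ from $\alpha'_n$ when the machine diverges.

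So in each system, $\alpha_n=\alpha'_n$ if and only if the machine halts on $n$. Permutation equivalence is recursively enumerable, and hence it is $\Sigma^0_1$-complete.

The finite models of a finite signature can be enumerated, and reductions can be evaluated in them. Finite completeness would therefore make inequivalence recursively enumerable as well, which is impossible. This proves part 1.

### 7.2 Incompleteness for Cat

Take sorts $o$ and $\mathsf{res}$, constants $\mathrm{lam}$, $\cdot$, $\mathsf{box}$ and $\mathsf{ok}$, and the rules $\beta$ and $\delta(F,u):\mathsf{box}(F\,u)\to\mathsf{ok}$, now with $u:o$. In the context $x:o,\ y:o$, consider

$$\alpha=\delta(\lambda w.\mathsf{ok},x),\qquad \alpha'=\delta(\lambda w.\mathsf{ok},y).$$

**They agree in every model in Cat.** Let $C$ interpret $o$. Cantor's diagonal argument shows that $C$ has at most one connected component.

Indeed, suppose $d_0,d_1$ lie in different components. Put $G(d)=d_1$ if $d\cdot d$ lies in the component of $d_0$, and $G(d)=d_0$ otherwise. This is constant on components, so it defines a functor $G:C\to C$. By construction, $d\cdot d$ and $G(d)$ never lie in the same component. But for $d=\mathrm{lam}(G)$, the rule $\beta$ gives a morphism $d\cdot d\to G(d)$, a contradiction.

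Now $\delta(\lambda w.\mathsf{ok},-)$ is a natural transformation between constant functors on $C$. All its components are therefore equal, and so $⟦\alpha⟧=⟦\alpha'⟧$.

**They are not permutation equivalent.** By Scott [14], there is a presheaf $U$ on a small category such that $U^U$ is a retract of $U$ and the two projections $U\times U\to U$ differ. The **Cat**-valued presheaves on that category form a cartesian closed 2-category. Products and exponentials of discrete presheaves there are the usual ones.

Interpret $o$ by the discrete presheaf $U$, the constants $\mathrm{lam}$ and $\cdot$ by the retraction, and $\beta$ by an identity. Interpret $\mathsf{res}$ by the presheaf of free monoids on $U$, viewed as one-object categories. Let $\mathsf{box}$ send every morphism to the identity.

Let $\delta(F,u)$ be the generator $u$. This is natural because $U$ is discrete. In this model $\alpha$ and $\alpha'$ are the generators given by the two projections, so they differ. By (H2), they are not permutation equivalent. ∎
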